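# Rate of return to isotropy in the mixing of passive scalars at high Schmidt numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A passive scalar with a mean gradient is studied in a three-dimensional, white-in-time flow with an arbitrary smooth isotropic covariance. We prove that the statistics of the scalar derivative become isotropic as the Schmidt number $Sc$ grows. Even statistics converge to limits that do not depend on direction. Odd statistics, the skewness included, converge after multiplication by $Sc^{1/2}$, and their limits are proportional to the cosine of the angle to the mean gradient. The exponent $1/2$ cannot be improved and has no logarithmic correction.

---

A dye stirred across a mean concentration gradient keeps a memory of that direction down to its finest scales. The memory fades when the Schmidt number $Sc=\nu/\kappa$, the ratio of viscosity to scalar diffusivity, is raised in a fixed flow [1,2]. Schumacher and Sreenivasan [3] followed this return to isotropy in simulations with $1\le Sc\le 64$. One of their measures was

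$$A=\langle z^3\rangle/\langle |z|^3\rangle, \tag{1}$$

where $z$ is the normalized scalar derivative along the mean gradient. Our aim is to derive the law of this decay from the advection-diffusion equation.

The best available description is phenomenological. A model of ramps and cliffs predicts that normalized odd moments fall off as $Sc^{-1/2}$ [4,5]; a related budget argument is given in [6]. Simulations up to $Sc=512$ are fitted better by $Sc^{-0.45}$, which led Buaria et al. [5] to propose a power-law correction to the Batchelor scale. Even moments appear to become independent of $Sc$ [5,7].

Analytical work has not settled the question. Ref. [8] gives upper bounds for quasistatic straining. For the Kraichnan flow [9], Shraiman, Siggia and Pumir [10] found that the leading dipolar zero mode of the three-point function has exponent 1 in the Batchelor limit, and that nearly collinear configurations are essential. That calculation suggests the power $1/2$, but it neglects diffusion and so does not reach the gradients. Gradient statistics have been computed for a linear velocity with symmetric pumping [11], where odd moments vanish identically. The rigorous theory of the Batchelor spectrum [12] concerns second moments. Ref. [3] noted that the dependence of anisotropy on $Sc$ had not been worked out even for the Kraichnan flow. This Letter does so, keeping both diffusion and the full nonlinear velocity field.

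The scalar $T=G\cdot x+\theta$, with $|G|=1$, obeys $\partial_tT+u\cdot\nabla T=\kappa\nabla^2T$ in $\mathbb R^3$ in the Stratonovich sense, starting from $\theta=0$. The velocity is a centered Gaussian field with

$$\langle u_i(x,t)u_l(x',t')\rangle=D_{il}(x-x')\,\delta(t-t').$$

It is incompressible, isotropic and mirror symmetric, and $D$ is any nonzero Schwartz function with these properties. The correlation length, which stands for the Kolmogorov scale, is the unit of length. Time is scaled so that the longitudinal covariance is $D_L(r)=D_L(0)-r^2+O(r^4)$. Then $Sc=1/\kappa$. For a unit vector $e$ put

$$\zeta=\sqrt\kappa\,e\cdot\nabla T,\qquad z=\sqrt\kappa\,e\cdot\nabla\theta .$$

Their averages are taken in the steady state, $t\to\infty$.

**Theorem.** *Let $f\in C^2(\mathbb R)$ have a polynomially bounded second derivative. Put $j=0$ if $f$ is even and $j=1$ if $f$ is odd. There is a number $C_j(f)$, independent of $e$ and $G$, such that as $Sc\to\infty$*

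$$\langle f(\zeta)\rangle=\big[C_j(f)\,(e\cdot G)^j+o(1)\big]\,Sc^{-j/2}. \tag{2}$$

*For even $f$, $\langle f(z)\rangle$ has the same limit. For odd $f\in C^3$ with polynomially bounded third derivative,*

$$\langle f(z)\rangle=\big[\big(C_1(f)-C_0(f')\big)\,e\cdot G+o(1)\big]\,Sc^{-1/2}. \tag{3}$$

The statements about $z$ follow from (2) by Taylor expansion, because $z=\zeta-\sqrt\kappa\,e\cdot G$. We shall see that $C_0(z^2)=D_L(0)/6>0$. Hence $Sc^{1/2}A$ has a finite limit, and so does $Sc^{1/2}$ times every normalized odd moment. Since $\langle\zeta\rangle=Sc^{-1/2}e\cdot G$ exactly, the exponent in (2) is optimal.

The proof follows a cloud of backward trajectories as it grows from the Batchelor scale. Vorticity rotates the cloud at random and erases odd statistics, though not at the full rate. This partial loss is enough to control the errors made by treating the flow as linear and the cloud as a straight line. For lines the exact rate can be computed.

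We begin with the trajectories. The field $T(\cdot,t)$ has the law of $x\mapsto G\cdot\mathsf E X_t(x)$, where

$$dX=u(X,dt)+\sqrt{2\kappa}\,d\xi,\qquad X_0=x,$$

and $\mathsf E$ averages over the Brownian motion $\xi$ at fixed $u$. A *cloud* is a random position $X$ with a real weight $w$ such that $\mathsf Ew=0$. The average $\mathsf E$ and the norms $\|\cdot\|_q$ include this randomness. A prime marks an independent copy, and particles keep their weights as they move. Define the martingale limit $Z$ and its statistic $\Phi$ by

$$Z(X)=\lim_{t\to\infty}G\cdot\mathsf E[wX_t],\qquad \Phi(X)=\langle f(Z(X))\rangle .$$

The function $\Phi$ is invariant under translations of $X$ and under joint rotations of $X$ and $G$. It has parity $j$ in $G$, and $\Phi(X)=\langle\Phi(X_t)\rangle$.

Fix the numbers

$$b=0.999,\quad \beta=0.998,\quad a=0.66,\quad \gamma=0.33,\quad \alpha=0.003,\quad m=10^4,\quad M=10^8 .$$

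A cloud has size $\lambda=\|X\|_M$ and Riesz energy $I(X)=\mathsf E|X-X'|^{-b}\gtrsim\lambda^{-b}$. Constants in $\lesssim$ are independent of $\kappa\le1$ and of the cloud, except that they may grow polynomially with $\|w\|_m$. The letter $N$ denotes a sufficiently large exponent.

Consider two particles with independent noises and diffusivities adding up to $\bar\kappa\ge0$. Their distance $r_t$ has generator $r^{-2}\partial_r\,r^2(d+\bar\kappa)\partial_r$, where $d=D_L(0)-D_L\asymp\min(r^2,1)$. Its Green operator is

$$\mathcal Gg(r)=\int_r^\infty\frac{d\rho}{\rho^2(d(\rho)+\bar\kappa)}\int_0^\rho y^2g(y)\,dy .$$

Kac's recursion for the moments of $\int_0^\infty|D|(r_t)\,dt$ is $m_q=q\,\mathcal G(|D|m_{q-1})$. By induction $m_q\lesssim(1+\ln^+r^{-1})^q$. The quadratic variation of $G\cdot\mathsf E[wX_t]$ is at most $\mathsf E|ww'|\int|D|(r_t)\,dt$. The Burkholder, Minkowski and Jensen inequalities then give, also for $\kappa=0$,

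$$\langle|Z|^q\rangle^{1/q}\lesssim\|w\|_2(1+\lambda)(1+\ln^+I)^{1/2},\qquad |\Phi|\lesssim(1+\lambda)^NI. \tag{4}$$

Because $\operatorname{tr}D=r^{-2}(r^3D_L)'$, the covariance of the limiting displacement $\mathsf EX_t(x)-x$ has trace $\Gamma_{2\kappa}$, where

$$\Gamma_{\bar\kappa}(r)=\mathcal G\operatorname{tr}D=\int_r^\infty\frac{\rho D_L(\rho)}{d(\rho)+\bar\kappa}\,d\rho . \tag{5}$$

In particular $\kappa\langle|\nabla\theta|^2\rangle=D_L(0)/2$, which with (2) gives the value of $C_0(z^2)$. The derivatives of $\Gamma_{\bar\kappa}$ of order $n\ge1$ are $O(r^{-n})$, uniformly in $\bar\kappa$, and decay rapidly at infinity. A dyadic decomposition therefore bounds the spectrum of $\theta$ by a constant times $|k|^{-3}$.

When two clouds $X,Y$ are compared, they have the same weight and move with the same noise. We write $\delta=\|X-Y\|_m$ and $I=I(X)+I(Y)$. The larger of their sizes is $\lambda$, and $\ell=\lambda+\sqrt\kappa$.

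**Lemma 1.** $|\Phi(X)-\Phi(Y)|\lesssim\delta^\beta(1+\lambda)^NI$.

*Proof.* Put $\rho=I^{-1/b}$ and $P=[(1+\lambda)(1+\ln^+I)]^N$. For $t\in[0,1]$ consider the homogeneous field

$$F(x)=f'\big((1-t)Z(X+x)+tZ(Y+x)\big).$$

Take $\beta<\beta_2<\beta_1=0.9985$. The spectral bound, the Fourier representation of the Riesz kernel and Hölder's inequality give

$$\langle|Z(X+x)-Z(X)|^2\rangle\lesssim|x|^{\beta_1}\,\mathsf E|ww'||X-X'|^{-\beta_1}\lesssim(|x|/\rho)^{\beta_1},$$

and likewise for $Y$. Interpolating with (4), we get $\langle|F(x)-F(0)|^2\rangle\lesssim P^2\min\{1,(|x|/\rho)^{\beta_2}\}$. Integration against $|x|^{-3-\beta}dx$ shows that the spectral measure of $F$ satisfies $\int|k|^\beta d\sigma_F\lesssim P^2\rho^{-\beta}$.

Write $Z(Y+x)-Z(X+x)=G\cdot\mathsf E[w(Y-X)]+V(x)$. The centered field $V$ is the scalar fluctuation tested against the measure $\mu=\mathsf E[w(\delta_Y-\delta_X)]$, of total mass zero. Hence

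$$\int|k|^{-\beta}d\sigma_V\lesssim\int|\hat\mu|^2|k|^{-3-\beta}dk=-C\iint|x-y|^\beta\mu(dx)\mu(dy).$$

The last integral is an average of mixed second differences of $|r|^\beta$, taken at $r=X-X'$ with increments of lengths $\Delta=|Y-X|$ and $\Delta'$. Such a difference is $O(\Delta\Delta'|r|^{\beta-2})$ if $|r|\ge2(\Delta+\Delta')$, and is at most $2\min(\Delta,\Delta')^\beta$ otherwise. In both cases it is $O((\Delta\Delta'/|r|)^\beta)$. By Hölder's inequality the integral is $\lesssim\delta^{2\beta}\rho^{-\beta}$.

The Cauchy–Schwarz inequality in the spectral representation now gives $|\langle FV\rangle|\lesssim P(\delta/\rho)^\beta$. The constant term contributes $O(P\delta)$. Integrate over $t$, and use $\beta<b$ and $I\gtrsim\lambda^{-b}$ to absorb the logarithms. ∎

We next describe one time step, whose length $\tau$ will be fixed and large. Positions are measured from the noiseless trajectory of the origin. The relative velocity $U(y)=By+O(|y|^2)$ is again Gaussian and white, with

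$$\langle B_{il}B_{pq}\rangle=4\delta_{ip}\delta_{lq}-\delta_{il}\delta_{pq}-\delta_{iq}\delta_{lp}.$$

Let $\Omega$ be the antisymmetric part of $B$. By isotropy and mirror symmetry, $U(y)=U_1(y)+g(|y|)\Omega y$, where $U_1$ is independent of $\Omega$ and $g=1+O(|y|^2)$. We compare three Itô equations with the same molecular noise:

- The *true* dynamics uses $U$ and gives $X_\tau$.
- The *decoupled* dynamics uses $U_1(y)+\Omega y$ and gives $X^\flat_\tau$.
- The *linear* dynamics uses $By$ and gives $\mathcal LX$. This is $WX$ plus a centered vector that is Gaussian at fixed flow, where $W\in SL(3)$ solves $dW=B(dt)W$.

Let $O(\varepsilon)$ denote a variable all of whose $L^q$ norms, over flow and noise, are $\lesssim\varepsilon$. Suppose that $\sqrt\kappa$ and the distances of the starting points from the origin are at most $R$. Taylor's formula and the Burkholder and Gronwall inequalities [13] give

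$$\begin{aligned}
&X_\tau=O(R),\qquad X_\tau-\mathcal Lx=O(R^2),\qquad X_\tau-X^\flat_\tau=O(R^3),\\
&X_\tau-Y_\tau=W(x-y)+O(R|x-y|),\\
&X_\tau-X'_\tau=\mathcal Lx-(\mathcal Lx)'+O\big(R(|x-x'|+\sqrt\kappa)\big).
\end{aligned} \tag{6}$$

The second line is for equal noises and the third for independent ones, with $(\mathcal Lx)'$ started from $x'$. The function $1/|r|$ is superharmonic and the velocity covariances are Lipschitz. So Itô's and Minkowski's inequalities give, for all three dynamics,

$$\langle\mathsf E|X_\tau-X'_\tau|^{-1}\rangle\lesssim|x-x'|^{-1},\qquad \langle I(X_\tau)^{1/b}\rangle^b\lesssim I(X). \tag{7}$$

Every product of an energy with other random factors below is estimated by (7) and Hölder's inequality.

The linear flow is classical [14]. For orthonormal $\hat n,\hat n'$ let $s=|W\hat n|$, and let $s_\perp$ be the length of the part of $W\hat n'$ orthogonal to $W\hat n$. By Itô's formula, $\ln s$ and $\ln s_\perp$ are Brownian motions with drifts $3$ and $0$, variances $2$ and covariance $-1$. Thus

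$$\langle s^ps_\perp^q\rangle=e^{\Lambda(p,q)\tau},\qquad\Lambda(p,q)=p^2-pq+q^2+3p . \tag{8}$$

We write $\Lambda(p)=\Lambda(p,0)$. The direction of $W\hat n$ is a spherical Brownian motion independent of $s$, and its $l$th harmonic decays at rate $2l(l+1)$. By isotropy we may average over $\hat n$ at fixed $W$, which gives, for $0<p\le1$,

$$\langle\|W\|^{p+b}|W\hat n|^{-b}\rangle\le\frac{\langle\|W\|^p\rangle}{1-b}\le\frac{3e^{\Lambda(p)\tau}}{1-b}. \tag{9}$$

In the decoupled and linear dynamics, vorticity acts as an exact rigid rotation. Let $dK=\Omega(dt)K-\frac52K\,dt$, a Brownian motion on $SO(3)$. Then $\hat X=K^TX^\flat$ solves

$$d\hat X=K^TU_1(K\hat X,dt)+\tfrac52\hat X\,dt+\sqrt{2\kappa}\,K^Td\xi .$$

Given $\Omega$, the rotated field and noise have their original laws. The cloud $\hat X$ is therefore independent of $K$. The same holds for several clouds jointly, and for the linear dynamics. Now $K^TG$ is distributed as a spherical Brownian motion with generator $\frac54\Delta_{S^2}$. So any function $H$ that is invariant under joint rotations and odd in $G$ obeys

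$$|\langle H(X^\flat_t;G)\rangle|\le C'e^{-5t/2}\,\big\langle\sup_G|H(X^\flat_t;G)|\big\rangle, \tag{10}$$

with an absolute constant $C'$. The argument rests on the strict inequality $\Lambda(2/3)=22/9<5/2$.

**Lemma 2.** *If $f$ is odd, then $|\Phi(X)-\Phi(Y)|\lesssim\delta^a\ell^{1.012}(1+\ell)^NI$.*

*Proof.* We use a Lyapunov function built on negative moments of the separation, an idea taken from [15]. Let $\mathfrak d(X,Y)=\sup_G|\Phi(X)-\Phi(Y)|$.

To *trim* a pair at radius $R$, take each particle that lies outside the ball of radius $R$ in either cloud. Move it, in both clouds, to the same independent uniform point of the ball. This does not increase $\delta$. Since the Riesz kernel is positive definite, the new energy is at most $2I+CR^{-b}$.

First let both clouds lie in a ball of radius $R\ge\kappa^{0.4995}$. We claim that

$$\mathfrak d\lesssim\mathcal B:=\delta^aR^{3(\beta-a)}(1+R)^NI . \tag{11}$$

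Lemma 1 gives this if $\delta\le R^3$, or if $R$ exceeds a fixed $r_0$. It also shows that $\sup\mathfrak d/\mathcal B$ is finite for each $\kappa$.

In the remaining case make one true step and trim at $R^*=2\|W\|R$, obtaining $X^*,Y^*$. A trimmed particle has moved at least $R$ away from its image under $W$. This displacement is $O(R^2+\sqrt\kappa)=O(R^{1.001})$, so the event has probability smaller than any power of $R$. By (6), both $X^*-X_\tau$ and $X_\tau^\flat-X_\tau$ are therefore $O(R^3)$. Use Lemma 1 to replace the true step by the decoupled one, apply (10), and use Lemma 1 again to pass to $X^*,Y^*$. This gives

$$\mathfrak d(X,Y)\le C'e^{-5\tau/2}\langle\mathfrak d(X^*,Y^*)\rangle+C_\tau R^{3\beta}I . \tag{12}$$

The last term is at most $C_\tau\mathcal B$, because $\delta\ge R^3$.

Put $p=a+3(\beta-a)-b=0.675$. Uniformly as $R\to0$,

$$\big\langle\|W\|^{p+b}\,\mathsf E|X_\tau-X'_\tau|^{-b}\big\rangle\le\big(Ce^{\Lambda(p)\tau}+o(1)\big)|x-x'|^{-b}, \tag{13}$$

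with $C$ independent of $\tau$. For the linear dynamics this follows from (9), since $\mathsf E|y+V|^{-b}\le C|y|^{-b}$ for every centered Gaussian vector $V$. The inverse of the linear separation has mean $\lesssim(|x-x'|+\sqrt\kappa)^{-1}$. By (6), the true separation is thus at least half the linear one outside an event of probability $O(R^{1/2})$. On that event, (7) and Hölder's inequality give the term $o(1)$.

By (6), $\delta^*\le(\|W\|+O(R))\delta$. Also $(R^*)^{-b}\le\|W\|^{-b}I$. Together with (13) these give

$$\langle\mathcal B^*\rangle\le\big(C''e^{\Lambda(p)\tau}+o(1)\big)\mathcal B,$$

with $C''$ independent of $\tau$. Since $\Lambda(p)<2.481$, we can choose $\tau$, and then $r_0$, so that (12) implies $\sup\mathfrak d/\mathcal B\le C+\frac12\sup\mathfrak d/\mathcal B$. This proves (11).

For general clouds, Lemma 1 suffices if $\ell\ge1$ or $\delta\le\ell^3$. Otherwise trim at $R=\ell^{0.999}$. By the Markov and Hölder inequalities this moves each cloud by $\lesssim\ell^{10}$ in $\|\cdot\|_m$, an error that Lemma 1 absorbs. Now apply (11), noting that $0.999\cdot3(\beta-a)>1.012$. ∎

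We can now measure the error made by linearizing the flow. Let $\chi$ be a Lipschitz function equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Define

$$\tilde\Phi(X)=\chi(\|X\|_M)\Phi(X),\qquad \mathcal E(X)=\tilde\Phi(X)-\langle\tilde\Phi(\mathcal LX)\rangle,\qquad Q(X)=\|X\|_M^b\,I(X),$$

$$\varpi(\lambda)=\min(\lambda^{j+\alpha},\lambda^{-\alpha}),\qquad h(\lambda)=\varpi(\lambda)+\kappa^{(j+\alpha)/2}(\sqrt\kappa/\lambda)^b .$$

The quantity $Q$ is unchanged by dilations. From here on $\delta=\|X-Y\|_M$.

**Lemma 3.** *If $X$ has size $\lambda$ and $\delta\le\lambda/2$, then*

$$|\mathcal E(X)|\lesssim h(\lambda)Q(X),\qquad|\mathcal E(X)-\mathcal E(Y)|\lesssim h(\lambda)(\delta/\lambda)^\gamma\,[Q(X)+Q(Y)] . \tag{14}$$

*Proof.* By (4), $\tilde\Phi$ also satisfies Lemmas 1 and 2. Suppose first that $\lambda\le4$. For small $\ell$, the cutoff affects $X_\tau$ only with a probability smaller than any power of $\ell$. Hence $|\tilde\Phi(X)-\langle\tilde\Phi(X_\tau)\rangle|\lesssim\ell^{10}I$. By (6), $\|X_\tau-\mathcal LX\|_m=O(\ell^2)$. For odd $f$, Lemma 2 gives

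$$|\mathcal E|\lesssim\ell^{1.333}\,\ell^bI,\qquad|\mathcal E(X)-\mathcal E(Y)|\lesssim\ell^{0.673}(\delta/\ell)^a\,\ell^bI .$$

The first bound also applies to the difference. The geometric mean of the two bounds is $\ell^{1.003}(\delta/\ell)^\gamma\ell^bI$. For even $f$, Lemma 1 gives the exponents $0.997$ and $-0.001$ in place of $1.333$ and $0.673$, and their mean exceeds $\alpha$. Since $\ell^{j+\alpha+b}\lesssim h(\lambda)\lambda^b$, we obtain (14).

If $\lambda>4$, only the terms $\tilde\Phi(\mathcal LX)$ and $\tilde\Phi(\mathcal LY)$ remain. They vanish unless $\|W^{-1}\|\ge\lambda/4$, because adding independent centered noise cannot reduce a norm. This event has probability smaller than any power of $1/\lambda$, and Lemma 1 and (4) give (14). ∎

For a cloud $X=\Xi\hat n$ that lies on a line, these errors can be summed at the exact rate. Let $W_n$ be the product of $n$ independent steps, let $s_n=|W_n\hat n|$, and set

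$$\varphi(X)=\sum_{n\ge0}\langle\mathcal E(W_nX)\rangle,\qquad\text{so that}\qquad\varphi(X)=\mathcal E(X)+\langle\varphi(WX)\rangle .$$

**Lemma 4.** *(a) For clouds on the same line, $\varphi$ satisfies (14) with $h$ replaced by $\bar h(\lambda)=\lambda^j+\kappa^{j/2}(\sqrt\kappa/\lambda)^b$. Moreover $|\varphi|\lesssim(\lambda^{-\alpha}+\lambda^{-b})Q$.*

*(b) Suppose that, as $\kappa\to0$, the weight converges in $\|\cdot\|_m$ and $\Xi$ converges in $\|\cdot\|_M$ to a nonzero limit, with $Q$ bounded. Then $\kappa^{-j/2}\varphi(\sqrt\kappa\,\Xi\hat n)$ converges to a multiple of $(\hat n\cdot G)^j$.*

*Proof.* By symmetry, $\mathcal E(y\Xi\hat n)$ depends on $\hat n$ only through $\hat n\cdot G$, and has parity $j$ in that variable. Averaging over the direction of $W_n\hat n$ at fixed $s_n$ therefore gains a factor $Ce^{-4jn\tau}$.

By (8), $e^{-4jn\tau}s_n^j$ is a probability density. Under it, $\ln s_n$ is Gaussian with mean $(3+2j)n\tau$ and variance $2n\tau$. Let $\varrho$ be the sum of these Gaussian densities over $n\ge1$. It is bounded, and by the renewal theorem [16] it tends to $1/((3+2j)\tau)$ at $+\infty$. Hence

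$$\sum_{n\ge1}e^{-4jn\tau}\langle\varpi(\lambda s_n)\rangle\le\lambda^j\int e^{-\alpha|y|}\varrho(y-\ln\lambda)\,dy\lesssim\lambda^j .$$

The second part of $h$ is summable because $\Lambda(-b)<0$. Dilation leaves $Q$ and $\delta/\lambda$ unchanged, so the two bounds (14) follow. The last claim of (a) follows from $\varpi\le\lambda^{-\alpha}$ and $\Lambda(-\alpha)<0$.

For (b), let $F^\kappa(y)(\hat n\cdot G)^j$ be the $j$th Legendre component of $\mathcal E(y\Xi\hat n)$. Higher components decay at a rate of at least $12>\Lambda(j+\alpha)$. They contribute $O(\kappa^{\alpha/2})$ to $\kappa^{-j/2}\varphi$, as do the term $n=0$ and the events $s_n<1$. What remains is

$$(\hat n\cdot G)^j\int_{\sqrt\kappa}^\infty y^{-j}F^\kappa(y)\,\varrho\big(\ln(y/\sqrt\kappa)\big)\frac{dy}{y},\qquad|F^\kappa(y)|\lesssim\varpi(y).$$

For each $y$, $F^\kappa(y)$ converges as $\kappa\to0$. Indeed, $\Phi$ is continuous in the weight by (4) and in the position by Lemma 1, uniformly in $\kappa$. For a fixed cloud, (5) gives

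$$\langle(Z^\kappa-Z^0)^2\rangle\le\mathsf E\,ww'\,(\Gamma_{2\kappa}-2\Gamma_\kappa+\Gamma_0)(|X-X'|)\to0,$$

and (4) supplies uniform integrability. Dominated convergence completes the proof. ∎

*Proof of the theorem.* Release a particle at the origin and let $X^{(0)}$ be its relative position at time 1. Give it the weight $w=2^{-1/2}\int_0^1(J_te)\cdot d\xi_t$, where $J_t$ is the Jacobian of the flow along its path. Bismut's formula [17], applied to $\xi$ at fixed flow, gives $\langle f(\zeta)\rangle=\langle\Phi(X^{(0)})\rangle$.

Here $X^{(0)}=O(\sqrt\kappa)$ and $w=O(1)$. As $\kappa\to0$, both $w$ and $X^{(0)}/\sqrt\kappa$ converge in every $L^q$ to their counterparts in the linear dynamics. The separation of two such particles has a divergence-form generator with ellipticity at least $2\kappa$. By Nash's estimate [18], its density at time 1 is $\lesssim\kappa^{-3/2}$. Hence $\langle I(X^{(0)})^{1/b}\rangle\lesssim\kappa^{-1/2}$.

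Let $X^{(n+1)}=\mathcal LX^{(n)}$, with independent steps. By (4) and Lemma 3,

$$\langle f(\zeta)\rangle=\langle\tilde\Phi(X^{(1)})\rangle+O(\kappa^{(j+\alpha)/2}). \tag{15}$$

There is a random $C_*$, with all moments bounded uniformly in $\kappa$, that has three properties. It bounds $\|w\|_m$. The part $WX^{(0)}$ of $X^{(1)}$ has size at most $C_*\sqrt\kappa$. The Gaussian part of $X^{(1)}$ has covariance at least $\kappa/C_*^2$. We now condition on $X^{(1)}$ and allow constants to depend polynomially on $C_*$.

Set $v_1=e$ and $v_{n+1}=Wv_n$, and let $\Pi_n$ be the orthogonal projection onto $v_n$. Define

$$\lambda_n=\|\Pi_nX^{(n)}\|_M,\qquad \lambda^\perp_n=\|(1-\Pi_n)X^{(n)}\|_M+\sqrt\kappa .$$

Let $W_{n-1}$ be the product of the steps after $X^{(1)}$. For every vector $k$, the variable $k\cdot X^{(n)}$ is a Gaussian with standard deviation $\sigma\ge\sqrt\kappa\,|W_{n-1}^Tk|/C_*$, plus an independent variable of norm at most $C_*^2\sigma$. It follows that

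$$Q(X^{(n)})+Q(\Pi_nX^{(n)})\lesssim1,\qquad\lambda_n\gtrsim\sqrt\kappa\,|v_n| . \tag{16}$$

The recursions for $\tilde\Phi$ and $\varphi$ telescope to

$$\tilde\Phi(X^{(1)})=\varphi(\Pi_1X^{(1)})+\sum_{n\ge1}\langle H_n\rangle, \tag{17}$$

$$H_n=\big[\mathcal E(X^{(n)})-\mathcal E(\Pi_nX^{(n)})\big]+\big\langle\varphi(\Pi_{n+1}X^{(n+1)})-\varphi(W\Pi_nX^{(n)})\big\rangle_{\rm step},$$

where the last average is over the next step only. The remainder $\langle\tilde\Phi(X^{(n)})-\varphi(\Pi_nX^{(n)})\rangle$ tends to zero by (4), (16) and Lemma 4(a), since $\langle|v_n|^{-\alpha}+|v_n|^{-b}\rangle\to0$.

The two clouds in the first bracket differ by at most $\lambda_n^\perp$. Those in the second lie on one line and differ by at most $c\lambda_n^\perp$, where $c$ depends only on the step and has all moments. If the difference is less than half the size, use the second bound in (14). Otherwise use the first bound for each term separately. With (16), this gives

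$$\sup_G|H_n|\lesssim\lambda_n^{j-\gamma}(\lambda_n^\perp)^\gamma+j\lambda_n^\perp+\kappa^{j/2}|v_n|^{-b}. \tag{18}$$

The mean of the last term decays geometrically.

For the other terms, let $s=|v_{n+1}|/|v_n|$, and let $W^\perp$ be the map $(1-\Pi_{n+1})W$ restricted to the plane orthogonal to $v_n$. Then

$$\lambda_{n+1}\le s\lambda_n+c\lambda_n^\perp,\qquad\lambda^\perp_{n+1}\le\|W^\perp\|\lambda^\perp_n+c\sqrt\kappa . \tag{19}$$

The pair $(s,\|W^\perp\|)$ is independent of the past. By (8), $\langle s^p\|W^\perp\|^q\rangle\le2e^{\Lambda(p,q)\tau}$ for $0\le q\le1$.

Suppose $f$ is odd. By (19), the quantities

$$\langle\lambda_n^{1-\gamma}(\lambda_n^\perp)^\gamma\rangle,\qquad\kappa^{\gamma/2}\langle\lambda_n^{1-\gamma}\rangle,\qquad\langle\lambda_n^\perp\rangle,\qquad\sqrt\kappa$$

satisfy a triangular system of linear inequalities. Its diagonal entries are at most $2e^{\Lambda\tau}$, with

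$$\Lambda(1-\gamma,\gamma)<2.35,\qquad\Lambda(1-\gamma,0)<2.46,\qquad\Lambda(0,1)=1,\qquad\Lambda(0,0)=0 .$$

For $\tau$ large, all four quantities are therefore $\lesssim\sqrt\kappa\,e^{2.47n\tau}$. The function $H_n$ depends on $(X^{(n)},v_n,G)$, is invariant under joint rotations, and is odd in $G$. So (10) applies and gives

$$|\langle H_n\rangle|\lesssim\sqrt\kappa\,e^{-0.03n\tau}.$$

Suppose $f$ is even. By (16), the first term of (18) is $\lesssim\big(\lambda_n^\perp/(\sqrt\kappa\,|v_n|)\big)^\gamma$. Its mean decays geometrically for $\tau$ large, by (19) and because $\Lambda(-\gamma,\gamma)$ and $\Lambda(-\gamma,0)$ are negative.

In both cases the series (17), divided by $\kappa^{j/2}$, has a geometric majorant that is uniform in $\kappa$. For fixed $n$, the first bracket in $H_n$ is $O(\kappa^{(j+\alpha)/2})$ and drops out. The rescaled clouds $X^{(n)}/\sqrt\kappa$ and their weights converge in probability as $\kappa\to0$. So Lemma 4(b) applies to each remaining term, and the moment bounds above give uniform integrability.

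By (15), $\kappa^{-j/2}\langle f(\zeta)\rangle$ therefore converges. The limit is independent of $G$ for $j=0$ and linear in $G$ for $j=1$. Invariance under joint rotations of $e$ and $G$ gives (2). ∎

The theorem has two further consequences. First, the anisotropy that survives at order $Sc^{-1/2}$ is purely dipolar. If $z_\parallel$ and $z_\perp$ are the derivatives along and across the mean gradient, (3) implies

$$\langle z_\parallel^3\rangle-3\langle z_\parallel z_\perp^2\rangle=o(Sc^{-1/2}),$$

a relation that can be tested in simulations. Second, every moment of the dissipation $\epsilon_\theta=\kappa|\nabla\theta|^2$ is bounded uniformly in $Sc$. For its average $\epsilon_r$ over a cube of any side $r$, and for $q>1$, Jensen's inequality gives $\langle\epsilon_\theta\rangle^q\le\langle\epsilon_r^q\rangle\le\langle\epsilon_\theta^q\rangle$. Generalized dimensions $D_q$ with $q>1$, defined from these moments over a widening range of scales, thus tend to 3. This confirms for the present model the monofractal trend reported in [3].

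Two limitations should be stated. We have not determined the sign of the skewness coefficient, nor shown that it is nonzero for every $D$. The coefficients of $\langle\zeta^3\rangle$ and $\langle z^3\rangle$ differ by $D_L(0)/2$, so at least one of these two moments is exactly of order $Sc^{-1/2}$. Also, the proof uses a velocity that is white in time, so it does not decide whether the exponent $0.45$ seen in Navier–Stokes turbulence [5] is a transient. In the smooth Kraichnan flow, any decay slower than $Sc^{-1/2}$ is excluded, even by a logarithm.

---

[1] P. K. Yeung, S. Xu, and K. R. Sreenivasan, Phys. Fluids **14**, 4178 (2002).

[2] G. Brethouwer, J. C. R. Hunt, and F. T. M. Nieuwstadt, J. Fluid Mech. **474**, 193 (2003).

[3] J. Schumacher and K. R. Sreenivasan, Phys. Rev. Lett. **91**, 174501 (2003).

[4] K. R. Sreenivasan, Proc. Natl. Acad. Sci. USA **116**, 18175 (2019).

[5] D. Buaria, M. P. Clay, K. R. Sreenivasan, and P. K. Yeung, Phys. Rev. Lett. **126**, 034504 (2021); arXiv:2005.08124.

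[6] S. L. Tang, R. A. Antonia, and L. Djenidi, "The '−1' decay law for some small-scale quantities at large Péclet numbers and fixed Reynolds numbers," J. Fluid Mech. (2023).

[7] D. Buaria, arXiv:2606.14696 (2026).

[8] J. Schumacher, K. R. Sreenivasan, and P. K. Yeung, J. Fluid Mech. **479**, 221 (2003).

[9] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[10] B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. **77**, 2463 (1996); A. Pumir, B. I. Shraiman, and E. D. Siggia, Phys. Rev. E **55**, R1263 (1997).

[11] M. Chertkov, G. Falkovich, and I. Kolokolov, Phys. Rev. Lett. **80**, 2121 (1998); A. Gamba and I. V. Kolokolov, arXiv:chao-dyn/9808001; E. Balkovsky and A. Fouxon, Phys. Rev. E **60**, 4164 (1999).

[12] J. Bedrossian, A. Blumenthal, and S. Punshon-Smith, arXiv:1911.11014.

[13] H. Kunita, *Stochastic Flows and Stochastic Differential Equations* (Cambridge University Press, 1990).

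[14] Y. Le Jan, Z. Wahrsch. Verw. Gebiete **70**, 609 (1985); P. Baxendale and T. E. Harris, Ann. Probab. **14**, 1155 (1986).

[15] P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields **80**, 169 (1988); D. Dolgopyat, V. Kaloshin, and L. Koralov, Ann. Probab. **32**, 1 (2004).

[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Chap. XI.

[17] K. D. Elworthy and X.-M. Li, J. Funct. Anal. **125**, 252 (1994).

[18] J. Nash, Amer. J. Math. **80**, 931 (1958).
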